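# A short proof of the homotopical Dold–Kan correspondence

Claude

*Autonomous unpublished manuscript*

***Abstract.*** — Hubert has shown that, over a test category satisfying the Whitehead condition, abelian presheaves model the derived category of abelian groups in non-negative degree. We prove this theorem by elementary homological algebra, with no model structure, no comparison with the simplex category and no use of the classical Dold–Kan theorem. Dimension shifting reduces the statement to the acyclicity of cofree abelian presheaves, which follows at once from the hypotheses. A second use of dimension shifting removes the Whitehead condition, so that the correspondence holds for every weak test category.

***Keywords.*** — Abelian presheaves, Dold–Kan theorem, homology of small categories, test categories.

## Introduction

### Abelian presheaves and homology types

In *Pursuing Stacks* [Gr], Grothendieck singled out the *test categories*, whose presheaves of sets model homotopy types as simplicial sets do. Simplicial abelian groups are equivalent to chain complexes by the theorem of Dold [Do] and Kan [Ka], and he asked what remains of this over other test categories.

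Let $\mathsf{Hotab}$ be the derived category of abelian groups in non-negative homological degree. For a small category $A$, the left derived functor of the colimit is a *homology functor*
$$\mathrm H_A:\widehat A^{\,\mathsf{ab}}\longrightarrow \mathsf{Hotab}$$
on abelian presheaves. Write $\mathcal W_A^{\mathsf{ab}}$ for the class of morphisms that it inverts, and $\mathsf{Hotab}_A$ for the localization of $\widehat A^{\,\mathsf{ab}}$ at this class. Hubert calls $A$ a *Whitehead category* if $\mathcal W_A^{\mathsf{ab}}$ consists exactly of the morphisms that are weak equivalences of the underlying presheaves of sets. The main result of his thesis [H1, §3.5], and of the article [H2] drawn from it, is the following.

**Theorem** (Hubert). — *For every Whitehead test category $A$, the functor $\mathrm H_A:\mathsf{Hotab}_A\to\mathsf{Hotab}$ is an equivalence of categories.*

His proof, the only earlier one we know of, is a reduction to $\Delta$. It transfers Cisinski's model structure [Ci] to abelian presheaves, and lifts Cisinski's Quillen equivalences along aspherical functors. It then combines a cofinality theorem in homology with a zigzag of aspherical functors $A\to B\leftarrow\Delta$, and ends with the Dold–Kan theorem.

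### A direct argument

We work over $A$ alone. The functor $\mathrm H_A$ is computed by the Bousfield–Kan complex $\ell_!$, which has a right adjoint $\ell^*$. The problem is to show that the counit $\ell_!\ell^*K\to K$ is a quasi-isomorphism for every complex $K$.

Both adjoints are exact. Every complex is a quotient of the sum of a complex concentrated in degree $0$ and a contractible complex, so it suffices to treat these two cases. The functor $\ell^*$ sends the first to a constant presheaf and the second to a cofree presheaf. The definition of a test category shows that cofree presheaves are aspherical, and the Whitehead condition then makes them acyclic. This is the whole proof.

The Whitehead condition enters only at the last step, and a short lemma replaces it. We thus obtain a stronger statement.

**Theorem.** — *For every weak test category $A$, the functor $\mathrm H_A:\mathsf{Hotab}_A\to\mathsf{Hotab}$ is an equivalence of categories, with quasi-inverse induced by $\ell^*$.*

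### Origin of the ingredients

The adjunction $\ell_!\dashv\ell^*$ and the formal reduction to its counit are in [H1, §§4.1–4.2], modelled on Grothendieck's treatment of presheaves of sets [Ma, §1.3]. For Whitehead test categories, Hubert deduces the statement about the counit from his main theorem. We go in the opposite direction.

Dimension shifting is classical [CE], and cofree presheaves are the analogue of coinduced modules. Lemma 3.1 is a variant of the known fact that injective presheaves on a test category are aspherical [Ci]. Lemma 4.1 resolves the identity functor of abelian groups by linearized representable functors. That idea comes from functor homology and from the resolutions of Eilenberg–Mac Lane, Breen and Deligne (see [Sc, Appendix to Lecture IV]). We need none of their finiteness properties, so the Yoneda lemma suffices.

What is new, to our knowledge, is the reduction to cofree presheaves and its use to remove the Whitehead condition. No result of [H1] or [H2] is used in the proofs.

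### Plan of the paper

Section 1 recalls the definitions. Section 2 gives the reduction to cofree presheaves, and Section 3 deduces Hubert's theorem. Section 4, which that theorem does not need, removes the Whitehead condition. Section 5 gives consequences and examples.

### Notation

We write $\widehat A$ and $\widehat A^{\,\mathsf{ab}}$ for the categories of presheaves of sets and of abelian groups on $A$. The forgetful functor is $\mathrm U:\widehat A^{\,\mathsf{ab}}\to\widehat A$, and its left adjoint is $F\mapsto\mathbb Z^{(F)}$. All complexes belong to the category $\mathcal Ch_+$ of chain complexes of abelian groups in non-negative degree.

For a small category $B$ and an abelian group $G$, we write $\mathsf C_*(B;G)$ for the unnormalized chain complex of the nerve of $B$ with coefficients in $G$, and we set $\mathsf C_*(B)=\mathsf C_*(B;\mathbb Z)$.

## 1. Test categories and homology

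*Throughout, $A$ denotes a small category.*

**1.1.** A functor between small categories is a *weak equivalence* if its nerve is a weak homotopy equivalence. A small category is *aspherical* if its nerve is weakly contractible. This holds in particular if it has a final object.

The functor $i_A:\widehat A\to\mathcal Cat$ that sends $F$ to its category of elements $A/F$ has a right adjoint, given by
$$i_A^*(E)(a)=\mathsf{Hom}_{\mathcal Cat}(A/a,E).$$
A presheaf $F$ is *aspherical* if $A/F$ is. The class $\mathcal W_A$ of *weak equivalences* of $\widehat A$ is the inverse image under $i_A$ of that of $\mathcal Cat$. The Whitehead condition therefore reads $\mathcal W_A^{\mathsf{ab}}=\mathrm U^{-1}\mathcal W_A$.

**1.2.** The category $A$ is a *weak test category* if the unit and counit of $i_A\dashv i_A^*$ are weak equivalences. It is a *local test category* if all its slices $A/a$ are weak test categories, and a *test category* if both conditions hold.

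We shall use just one property of weak test categories:

> (T) For every small category $E$ with a final object, the presheaf $i_A^*(E)$ is aspherical.

It holds because the counit $A/i_A^*(E)\to E$ is a weak equivalence. Taking $E$ to be the point shows that $A$ itself is aspherical. (Property (T) in fact characterizes weak test categories [Ma, Proposition 1.3.9].)

**1.3.** The *Bousfield–Kan complex* of an abelian presheaf $X$ is given by
$$\ell_!(X)_n=\bigoplus_{a_0\to\cdots\to a_n}X(a_n).$$
Its differential is the alternating sum of the faces, where the last face restricts coefficients along $a_{n-1}\to a_n$. Three properties can be read off from this formula:

1. the functor $\ell_!$ is exact and preserves direct sums;
2. $\ell_!(\mathbb Z^{(F)})=\mathsf C_*(A/F)$, naturally in the presheaf of sets $F$;
3. $\ell_!$ sends the constant presheaf with value $G$ to $\mathsf C_*(A;G)$.

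It is classical that $\ell_!(X)$ represents $\mathrm H_A(X)$ ([GZ, Appendix II], [BK, XII.5]). Indeed, let $P\to X$ be a resolution by sums of presheaves $\mathbb Z^{(a)}$, with $a$ in $A$. Since each $A/a$ is aspherical, (1) and (2) show that both arrows in
$$\ell_!X\longleftarrow\mathsf{Tot}\,\ell_!P\longrightarrow\varinjlim P$$
are quasi-isomorphisms.

Thus $f$ belongs to $\mathcal W_A^{\mathsf{ab}}$ if and only if $\ell_!(f)$ is a quasi-isomorphism. We call $X$ *acyclic* if $\ell_!(X)$ is exact.

**1.4.** Put $\ell(a)=\mathsf C_*(A/a)$, so that
$$\ell(a)_n=\bigoplus_{a_0\to\cdots\to a_n}\mathbb Z^{(\mathsf{Hom}(a_n,a))}.$$
The Yoneda lemma gives $\ell_!(X)=\int^{a}X(a)\otimes\ell(a)$. Hence $\ell_!$ has a right adjoint
$$\ell^*:\mathcal Ch_+\to\widehat A^{\,\mathsf{ab}},\qquad \ell^*(K)(a)=\mathsf{Hom}_{\mathcal Ch_+}(\ell(a),K).$$
We write $\eta$ for the unit and $\varepsilon$ for the counit. On the summand indexed by $\sigma=(a_0\to\cdots\to a_n)$, the counit sends a chain map $f:\ell(a_n)\to K$ to $f(\sigma,\mathrm{id}_{a_n})\in K_n$.

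## 2. Reduction to cofree presheaves

**Lemma 2.1** (dimension shifting). — *Let $\mathcal B$ be an abelian category and $\alpha:\Phi\to\Psi$ a natural transformation between exact functors $\mathcal B\to\mathcal Ch_+$. Suppose that every object of $\mathcal B$ is a quotient of an object $P$ for which $\alpha_P$ is a quasi-isomorphism. Then $\alpha_B$ is a quasi-isomorphism for every object $B$.*

*Proof.* The mapping cone $Q(B)$ of $\alpha_B$ is an exact functor of $B$. Given $B$, choose an exact sequence $0\to B'\to P\to B\to0$ with $Q(P)$ exact. The long exact sequence gives
$$H_nQ(B)\simeq H_{n-1}Q(B').$$
Since $H_{-1}Q$ vanishes identically, so does every $H_nQ$, by induction on $n$. ∎

**2.2.** Let $G$ be an abelian group. We write $D^0(G)$ for $G$ placed in degree $0$. For $n\geq0$, we write $D^{n+1}(G)$ for the exact complex $G\xrightarrow{\mathrm{id}}G$ placed in degrees $n+1$ and $n$. For all $n\geq0$, taking the component in degree $n$ gives natural isomorphisms
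$$\mathsf{Hom}(D^n(G),K)\simeq\mathsf{Hom}(G,K_n),\qquad \mathsf{Hom}(K,D^{n+1}(G))\simeq\mathsf{Hom}(K_n,G).$$

**Lemma 2.3.** — *The functor $\ell^*$ is exact.*

*Proof.* Fix an object $a$. As $A/a$ has a final object, the sequence of free abelian groups
$$\cdots\to\ell(a)_1\to\ell(a)_0\to\mathbb Z\to0$$
is exact, hence split. So $\ell(a)\simeq\bigoplus_{n\geq0}D^n(P_n)$ for some free abelian groups $P_n$. By 2.2,
$$\ell^*(K)(a)\simeq\prod_{n\geq0}\mathsf{Hom}(P_n,K_n)$$
naturally in $K$, and the right-hand side is exact in $K$. ∎

**2.4.** Let $M=(M_b)$ be a family of abelian groups indexed by the objects of $A$. The *cofree presheaf* on $M$ is
$$\Pi M:\ a\longmapsto\prod_{u:\,b\to a}M_b ,$$
where the product runs over all arrows with target $a$. An arrow $f:a'\to a$ acts by $(f^*x)_u=x_{fu}$.

**Proposition 2.5.** — *Suppose that $A$ has the integral homology of a point and that every cofree presheaf on $A$ is acyclic. Then:*

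1. *for every complex $K$, the counit $\varepsilon_K$ is a quasi-isomorphism;*
2. *every $\eta_X$ belongs to $\mathcal W_A^{\mathsf{ab}}$, and $\ell^*$ sends quasi-isomorphisms into $\mathcal W_A^{\mathsf{ab}}$;*
3. *the functor $\mathrm H_A:\mathsf{Hotab}_A\to\mathsf{Hotab}$ is an equivalence, with quasi-inverse induced by $\ell^*$.*

*Proof.* (1) By 2.2, the identities of the groups $K_n$ define an epimorphism
$$D^0(K_0)\oplus D\longrightarrow K,\qquad D=\bigoplus_{n\geq0}D^{n+1}(K_{n+1})=\prod_{n\geq0}D^{n+1}(K_{n+1}).$$
The functor $\ell_!\ell^*$ is exact by 1.3 and Lemma 2.3. By Lemma 2.1, it is therefore enough to show that $\varepsilon$ is a quasi-isomorphism at $D^0(K_0)$ and at $D$.

For the first complex, we have
$$\ell^*(D^0(K_0))(a)=\mathsf{Hom}(H_0\ell(a),K_0)=K_0 .$$
This is a constant presheaf, and the counit is the augmentation $\mathsf C_*(A;K_0)\to K_0$. It is a quasi-isomorphism because $A$ has the homology of a point.

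For the second, 2.2 gives, naturally in $a$,
$$\ell^*(D)(a)\simeq\prod_{n\geq0}\mathsf{Hom}(\ell(a)_n,K_{n+1})\simeq\prod_{n\geq0}\ \prod_{a_0\to\cdots\to a_n\to a}K_{n+1}.$$
Grouping the factors according to the last arrow $a_n\to a$, we find
$$\ell^*(D)\simeq\Pi M,\qquad M_b=\prod_{n\geq0}\ \prod_{a_0\to\cdots\to a_n=b}K_{n+1}.$$
So $\ell_!\ell^*(D)$ is exact by hypothesis. Since $D$ is also exact, $\varepsilon_D$ is a quasi-isomorphism.

(2) The identity $\varepsilon_{\ell_!X}\circ\ell_!(\eta_X)=\mathrm{id}$ and (1) show that $\ell_!(\eta_X)$ is a quasi-isomorphism. If $f$ is a quasi-isomorphism, then so is $\ell_!\ell^*(f)$, by (1) and the naturality of $\varepsilon$.

(3) By (1) and (2), both functors pass to the localizations, where $\eta$ and $\varepsilon$ become isomorphisms. ∎

## 3. The correspondence for Whitehead categories

**Lemma 3.1.** — *If $A$ is a weak test category, then $\mathrm U\,\Pi M$ is aspherical for every family $M$ of abelian groups.*

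*Proof.* Put $G=\bigoplus_bM_b$. Each $M_b$ is a retract of $G$, so $\mathrm U\,\Pi M$ is a retract of the presheaf
$$a\longmapsto\prod_{b\to a}G=\mathsf{Hom}_{\mathcal Set}(\mathsf{Ob}(A/a),G).$$
This presheaf is $i_A^*(E)$, where $E$ is the category with set of objects $G$ and exactly one arrow from any object to any other. The object $0$ is final in $E$, so $i_A^*(E)$ is aspherical by (T). Finally, a retract of an aspherical category is aspherical. ∎

**Theorem 3.2** (Hubert). — *For every Whitehead test category $A$, the functor $\mathrm H_A:\mathsf{Hotab}_A\to\mathsf{Hotab}$ is an equivalence of categories.*

*Proof.* The category $A$ is aspherical by 1.2, so it has the homology of a point. For every family $M$, the functor $A/\mathrm U\,\Pi M\to A$ is a weak equivalence, since its source is also aspherical by Lemma 3.1. In other words, $\Pi M\to0$ belongs to $\mathrm U^{-1}\mathcal W_A=\mathcal W_A^{\mathsf{ab}}$. Hence $\Pi M$ is acyclic, and Proposition 2.5 applies. ∎

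## 4. Removing the Whitehead condition

The Whitehead condition served only to pass from "aspherical" to "acyclic". The next lemma does this over any small category, under a stronger hypothesis that cofree presheaves satisfy.

**Lemma 4.1.** — *Let $X$ be an abelian presheaf on $A$. Suppose that, for every abelian group $G$, the presheaf of sets*
$$\mathsf{Hom}(G,X):a\longmapsto\mathsf{Hom}(G,X(a))$$
*is aspherical. Then $X$ is acyclic.*

*Proof.* The case $G=0$ shows that $A$ is aspherical. Let $\mathcal S$ be a small full subcategory of $\mathsf{Ab}$ containing $0$ and all the groups $X(a)$. Let $\mathcal B$ be the abelian category of all functors $T:\mathcal S\to\mathsf{Ab}$, additive or not. The morphism of presheaves $X\to0$ induces a chain map
$$\alpha_T:\ell_!(T\circ X)\longrightarrow\ell_!(T\circ0),$$
natural in $T$. Both sides are exact functors of $T$ and preserve direct sums.

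Take $T=\mathbb Z^{(\mathsf{Hom}(G,-))}$ with $G$ in $\mathcal S$. By 1.3, $\alpha_T$ is then the map
$$\mathsf C_*\big(A/\mathsf{Hom}(G,X)\big)\longrightarrow\mathsf C_*(A)$$
induced by the projection. It is a quasi-isomorphism, because both categories are aspherical.

By the Yoneda lemma, every object of $\mathcal B$ is a quotient of a direct sum of such functors. Lemma 2.1 shows that $\alpha_T$ is a quasi-isomorphism for all $T$. When $T$ is the inclusion $\mathcal S\hookrightarrow\mathsf{Ab}$, this map is $\ell_!(X)\to0$. ∎

**Theorem 4.2.** — *The three conclusions of Proposition 2.5 hold for every weak test category $A$. In particular, $\mathrm H_A:\mathsf{Hotab}_A\to\mathsf{Hotab}$ is an equivalence of categories.*

*Proof.* For every family $M$ and every abelian group $G$, the presheaf $\mathsf{Hom}(G,\Pi M)$ underlies the cofree presheaf on the family $(\mathsf{Hom}(G,M_b))_b$. It is therefore aspherical by Lemma 3.1, and $\Pi M$ is acyclic by Lemma 4.1. Since $A$ is aspherical, Proposition 2.5 applies. ∎

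*Remark 4.3.* — Theorem 4.2 concerns the localization at $\mathcal W_A^{\mathsf{ab}}$. It says nothing about the localization at $\mathrm U^{-1}\mathcal W_A$ when the two classes differ. Grothendieck's conjecture, as recorded in [H1, §1.6], predicts that $\mathrm H_A$ is an equivalence for every *pseudo-test* category. We have proved this for weak test categories, and make no claim beyond them.

## 5. Homological test categories

**5.1.** We recall the terminology of [H1, Chapter 4]. An *integrator* on $A$ is a projective resolution $L$ of the constant functor $\mathbb Z:A\to\mathsf{Ab}$. The formula in 1.4 shows that $\ell$ is one. Any integrator defines an adjunction $L_!\dashv L^*$ as in 1.4.

The integrator $L$ is *weak test* if this adjunction satisfies (1) and (2) of Proposition 2.5. It is *local test* if its restriction to each slice $A/a$ is weak test, and *test* if it is both. A category admitting an integrator of one of these kinds is called a *homological weak test*, *homological local test* or *homological test* category respectively.

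A test category is *strict* if the categories $A/(a\times b)$ are aspherical for all objects $a$ and $b$, the product being taken in $\widehat A$. A homological test category is *strict* if it and these categories have the homology of a point.

**Corollary 5.2.** — *Every weak test (resp. local test, test, strict test) category is a homological weak test (resp. local test, test, strict test) category. In each case one can use the integrator $\ell$.*

*Proof.* The weak case is Theorem 4.2. The natural isomorphisms $(A/a)/(b\to a)\simeq A/b$ identify the restriction of $\ell$ to $A/a$ with the integrator $\ell$ of the category $A/a$. The local case is therefore Theorem 4.2 applied to each slice. These two cases together give the third. The strict case follows because an aspherical category has the homology of a point. ∎

This contains the results of [H1, §§4.2, 4.4] that Whitehead test categories are homological weak test categories, and that Whitehead strict test categories are homological strict test categories.

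*Example 5.3.* — Joyal's category $\Theta$ and the categories $\Theta_n$ for $n\geq1$ are strict test categories [CM]. They are thus homological strict test categories, and the Whitehead condition need not be checked. Likewise, the dendroidal category $\Omega$ is a test category [ACM], hence a homological test category.

*Example 5.4.* — The category $\square$ of cubes without connections is a test category [Ci, Corollaire 8.4.13], hence a homological test category. The introduction of [H1] conjectures that it is only a homological weak test category, and Corollary 5.2 disproves this.
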